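\documentclass[12pt]{article}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{The}{Theorem}[section]
\newtheorem{Def}[The]{Definition}
\newtheorem{Claim}[The]{Claim}
\theoremstyle{definition}
\newtheorem{Rem}[The]{Remark}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\begin{center}
{\Large\bf A Short Proof that Balanced Hyperbolic Manifolds are Divisorially Hyperbolic}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{1ex}

\noindent{\small{\bf Abstract.} We give a simpler proof of the theorem of Marouani and Popovici that balanced hyperbolicity implies divisorial hyperbolicity for compact complex manifolds. We pull the bounded potential back to $\C^{n-1}$, correct it by a constant multiple of $\star\,d|z|$ and integrate over one spherical shell. This shows that the volume of a ball at least doubles whenever its radius increases by a fixed amount. The proof needs no isoperimetric inequality, no H\"older inequality and no differential inequality.}

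\section{Introduction}\label{section:Introduction}

We revisit the link, discovered by Marouani and Popovici in [MP22], between two notions of hyperbolicity in complex codimension one. Let $X$ be a compact connected complex manifold of dimension $n\geq 2$, with universal cover $\pi_X:\widetilde X\to X$.

\vspace{1ex}

(a)\, One calls $X$ {\bf balanced hyperbolic} if it has a Hermitian metric $\omega$ such that $\pi_X^\star\omega^{n-1}$ has a bounded $d$-potential. This extends Gromov's {\it K\"ahler hyperbolicity} [Gro91].

\vspace{1ex}

(b)\, One calls $X$ {\bf divisorially hyperbolic} if no non-degenerate holomorphic map $f:\C^{n-1}\to X$ has {\it subexponential growth} (see Definition \ref{Def:growth}). This extends {\it Brody hyperbolicity} [Bro78].

\vspace{1ex}

K\"ahler hyperbolic manifolds contain no entire curves ([Gro91, 0.3.B], [CY18, Theorem 4.1]). The main result of [MP22] is the counterpart of this fact for (a) and (b).

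\begin{The}\label{The:main} {\rm ([MP22, Theorem 2.8])} If a compact complex manifold $X$ is {\bf balanced hyperbolic}, then $X$ is {\bf divisorially hyperbolic}.
\end{The}

Let $V(t)$ and $A(t)$ be the volume of the ball and the area of the sphere of Euclidean radius $t$ in $\C^{n-1}$, both measured by $f^\star\omega$. The proof in [MP22] has four steps:

\vspace{1ex}

(1)\, an isoperimetric inequality $V(t)\leq C\,A(t)$ is deduced from Stokes's theorem;

(2)\, the co-area formula for $f^\star\omega$ expresses $V$ through a second measure on the spheres;

(3)\, H\"older's inequality on each sphere compares that measure with the area;

(4)\, the resulting differential inequality is integrated.

\vspace{1ex}

\noindent The theorem has since been extended to partially hyperbolic manifolds in [KP23], where it is also related to Ahlfors currents, to Gauduchon hyperbolic manifolds in [Mar23], to sG-hyperbolic manifolds in [Ma24] and to non-compact manifolds in [Mar26]. The most recent account of the proof that we know, [MHJM26, $\S.$2.6], still consists of these four steps.

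Our proof replaces them with two one-line estimates on a single form. Let $\gamma$ be the pullback of the bounded potential and let $\rho(z)=|z|$. The difficulty is that $|d\rho|_{f^\star\omega}$, hence also $d\rho\wedge\gamma$, need not be bounded. We therefore work with
$$\theta=2\gamma-\varepsilon\star d\rho$$
for a suitable constant $\varepsilon>0$. The correction contributes the negative quadratic term $-\varepsilon\,|d\rho|^2$ to $d\rho\wedge\theta$, which is thus {\it bounded above} however large $|d\rho|$ may be. The first growth condition on $f$ says that the correction costs at most $V(t)$ in the integral over a sphere. Integrating over one shell then gives $V(a+L)\geq 2V(a)$ for a constant $L$, and this contradicts the second growth condition.

Several ingredients are borrowed. The use of Stokes's theorem for a bounded potential is Gromov's, and we lift $f$ and pull the potential back as in [CY18] and [MP22]. The passage from spheres to a shell by Fubini's theorem occurs in De Th\'elin's proof of his higher-dimensional Ahlfors length-area inequality [dTh10, Theorem 1], where it is followed by the Cauchy-Schwarz inequality and a passage to the limit. Completing a square, which does pointwise the job of step (3), is familiar from Caccioppoli-type estimates. Our contribution is the corrected potential $\theta$ and the direct deduction of the doubling inequality from it.

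\section{Balanced hyperbolicity and volume doubling}\label{section:doubling}

We recall the definitions in $\S.$\ref{subsection:definitions} and prove Theorem \ref{The:main} in $\S.$\ref{subsection:proof}. The examples in $\S.$\ref{subsection:examples} are not needed for the proof.

\subsection{The two hyperbolicity notions}\label{subsection:definitions}

For a Hermitian metric $\omega$ on $X$, we write $\omega_p:=\omega^p/p!$ and $\widetilde\omega:=\pi_X^\star\omega$.

\begin{Def}\label{Def:bal} {\rm ([MP22, Definition 2.1])} The metric $\omega$ is {\bf balanced hyperbolic} if $d\omega^{n-1}=0$ and $\pi_X^\star\omega_{n-1}=d\Gamma$ for a smooth $\widetilde\omega$-bounded $(2n-3)$-form $\Gamma$ on $\widetilde X$. When such a metric exists, $X$ is called balanced hyperbolic.
\end{Def}

Fix any Hermitian metric $\omega$ on $X$. Let $f:\C^{n-1}\to X$ be holomorphic and {\it non-degenerate}, meaning that $df$ has rank $n-1$ at some point. The rank then drops only on a proper analytic subset $\Sigma\subset\C^{n-1}$, which has Lebesgue measure zero. Off $\Sigma$, the form $f^\star\omega$ is a Hermitian metric with volume form $f^\star\omega_{n-1}$. The pointwise norm $|\cdot|$ of forms and the Hodge star operator $\star$ will refer to this metric. We put $\rho(z):=|z|$ (the Euclidean norm), $\tau:=\rho^2$, $B_t:=\{\rho<t\}$, $S_t:=\partial B_t$ and
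$$V(t):=\int\limits_{B_t}f^\star\omega_{n-1},\hspace{6ex}F(b):=\int\limits_0^bV(t)\,dt.$$
The function $V$ is positive and increasing on $(0,\,+\infty)$.

\begin{Def}\label{Def:growth} {\rm ([MP22, Definitions 2.3 and 2.7])} The map $f$ has {\bf subexponential growth} if:

\vspace{1ex}

(i)\, for some constants $C_1,r_0>0$, we have $\displaystyle\int_{S_t\setminus\Sigma}\star\,d\tau\leq C_1\,t\,V(t)$ for all $t>r_0$;

\vspace{1ex}

(ii)\, $\displaystyle\limsup_{b\to+\infty}\,\big(b/C-\log F(b)\big)=+\infty$ for all $C>0$.

\vspace{1ex}

\noindent The manifold $X$ is {\bf divisorially hyperbolic} if no non-degenerate holomorphic map $\C^{n-1}\to X$ has both properties.
\end{Def}

In [MP22], the integrand in (i) is written $|d\tau|\,d\sigma_{\omega,\,f,\,t}$, where $d\sigma_{\omega,\,f,\,t}$ is by definition the restriction of $\star(d\tau/|d\tau|)$ to $S_t$. This is the same form. We extend $\star\,d\rho$ by zero on $\Sigma$. Since $d\tau=2\rho\,d\rho$, condition (i) reads:
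\begin{equation}\label{eqn:i}
\frac{2}{C_1}\int\limits_{S_t}\star\,d\rho\leq V(t),\hspace{3ex}t>r_0.
\end{equation}

\subsection{Proof of Theorem \ref{The:main}}\label{subsection:proof}

Let $X$ be balanced hyperbolic and let $f:\C^{n-1}\to X$ be a non-degenerate holomorphic map satisfying (i) for some Hermitian metric $\omega$. We will show that (ii) fails.

As $X$ is compact, any two Hermitian metrics on it are comparable. After multiplying a balanced hyperbolic metric $\omega'$ by a constant, we thus have $\omega'\geq\omega$ and $\pi_X^\star\omega'_{n-1}=d\Gamma$ with $|\Gamma|_{\widetilde\omega}\leq K$ for some $K>0$. Taking real parts, we may assume that $\Gamma$ is real. Lift $f$ to $\tilde f:\C^{n-1}\to\widetilde X$ and consider the smooth form $\gamma:=\tilde f^\star\Gamma$. Off $\Sigma$, the map $\tilde f$ is an isometric immersion for $f^\star\omega$ and $\widetilde\omega$, and restricting a form to a subspace does not increase its norm. Hence
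\begin{equation}\label{eqn:gamma}
d\gamma\geq f^\star\omega_{n-1}\hspace{2ex}\mbox{on }\C^{n-1}\hspace{4ex}\mbox{and}\hspace{4ex}|\gamma|\leq K\hspace{2ex}\mbox{on }\C^{n-1}\setminus\Sigma.
\end{equation}
Now set
$$\theta:=2\gamma-\frac{2}{C_1}\star d\rho\hspace{4ex}\mbox{and}\hspace{4ex}L:=\frac{C_1K^2}{2}.$$

\begin{Claim}\label{Claim:theta} (a)\, $\int_{S_t}\theta\geq V(t)$ for all $t>r_0$; \hspace{2ex} (b)\, $d\rho\wedge\theta\leq L\,f^\star\omega_{n-1}$ off $\Sigma\cup\{0\}$.
\end{Claim}

\noindent{\it Proof of Claim.} (a)\, By Stokes's theorem, (\ref{eqn:gamma}) and (\ref{eqn:i}),
$$\int\limits_{S_t}\theta=2\int\limits_{B_t}d\gamma-\frac{2}{C_1}\int\limits_{S_t}\star\,d\rho\geq 2V(t)-V(t).$$

(b)\, Since $|\gamma|\leq K$ and $2Kx-\frac{2}{C_1}x^2=L-\frac{2}{C_1}\big(x-\frac{C_1K}{2}\big)^2$ for every real $x$,
$$d\rho\wedge\theta\leq\bigg(2K\,|d\rho|-\frac{2}{C_1}\,|d\rho|^2\bigg)\,f^\star\omega_{n-1}\leq L\,f^\star\omega_{n-1}.$$
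This proves the Claim. \hfill $\Box$

\vspace{2ex}

\noindent{\it End of proof of Theorem \ref{The:main}.} For $a\geq r_0$, the Claim and Fubini's theorem in Euclidean polar coordinates give:
$$L\,V(a)\leq\int\limits_a^{a+L}\bigg(\int\limits_{S_t}\theta\bigg)\,dt=\int\limits_{B_{a+L}\setminus B_a}d\rho\wedge\theta\leq L\,\big(V(a+L)-V(a)\big).$$
(Fubini's theorem applies to both terms of $\theta$: the form $\gamma$ is smooth, while $d\rho\wedge\star\,d\rho$ is non-negative and its iterated integral is finite by (\ref{eqn:i}).) In other words,
\begin{equation}\label{eqn:doubling}
V(a+L)\geq 2\,V(a),\hspace{3ex}a\geq r_0.
\end{equation}
Iterating from $V(r_0)>0$, we get a constant $c>0$ such that $F(b)\geq V(b-1)\geq c\,2^{b/L}$ for all $b\geq r_0+1$. Thus (ii) fails for $C=L/\log 2$. \hfill $\Box$

\begin{Rem}\label{Rem:extensions} The hypotheses on $X$ served only to obtain (\ref{eqn:gamma}). For that, it suffices that $\pi_X^\star\omega'_{n-1}$ be the $(n-1,\,n-1)$-component of $d\Gamma$, because the other components pull back to zero on $\C^{n-1}$. The same proof therefore applies to the sG-hyperbolic manifolds of [Ma24]. It also applies to the Gauduchon hyperbolic manifolds of [Mar23]: there $\pi_X^\star\omega'_{n-1}=\partial\alpha+\bar\partial\beta$ with $\alpha,\beta$ bounded, and one takes $\Gamma=\operatorname{Re}\,(\alpha^{n-2,\,n-1}+\beta^{n-1,\,n-2})$. When $\omega=\omega'$, as in [Mar26], compactness is not used.
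\end{Rem}

\subsection{Examples}\label{subsection:examples}

We finally check that Theorem \ref{The:main} becomes false if either (i) or (ii) is removed from Definition \ref{Def:growth}. Let $X=\Lambda\backslash SL(2,\,\C)$, where $\Lambda$ is a co-compact lattice. The left-invariant holomorphic $1$-forms defined by
$$g^{-1}dg=\begin{pmatrix}\eta_1/2&\eta_2\\ \eta_3&-\eta_1/2\end{pmatrix}$$
descend to $X$ and satisfy $d\eta_1=-2\eta_2\wedge\eta_3$, $d\eta_2=-\eta_1\wedge\eta_2$ and $d\eta_3=\eta_1\wedge\eta_3$. Every $\eta_j\wedge\eta_k$ is thus exact, hence so is the square of $\omega:=\frac i2\sum_j\eta_j\wedge\bar\eta_j$. In particular, $X$ is balanced hyperbolic, as is known from [Yac98] and [MP22, $\S.$2.3]. The latter reference studies one parametrisation of the upper triangular subgroup. We use two others, followed by the projection to $X$:
$$f_\pm(z,\,w)=\begin{pmatrix}e^{z/2}&w\,e^{\pm z/2}\\0&e^{-z/2}\end{pmatrix},\hspace{3ex}(z,\,w)\in\C^2.$$
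Put $x=\operatorname{Re}z$, and let $d\lambda$ and $dS$ be the Euclidean volume and area forms. If $f^\star\omega_2=J\,d\lambda$, the identity $d\rho\wedge\star\,d\rho=|d\rho|^2J\,d\lambda$ shows that $\star\,d\rho$ restricts to $|d\rho|^2J\,dS$ on $S_t$.

\vspace{2ex}

(I)\, {\it The map $f_+$ satisfies (ii).} It pulls $(\eta_1,\,\eta_2,\,\eta_3)$ back to $(dz,\,dw+w\,dz,\,0)$. Hence $J=1$ and $V(t)=\pi^2t^4/2$, so the volume growth is polynomial. Moreover, $|d\rho|^2=1+(|w|^4-2x|w|^2)/\rho^2$ has mean value $1+t^2/3$ on $S_t$. Therefore
$$\int\limits_{S_t}\star\,d\tau=8\,\bigg(1+\frac{t^2}{3}\bigg)\,V(t),$$
so the factor $t$ in (i) cannot even be replaced by $t^2$.

\vspace{2ex}

(II)\, {\it The map $f_-$ satisfies (i).} It pulls $(\eta_1,\,\eta_2,\,\eta_3)$ back to $(dz,\,e^{-z}dw,\,0)$. Hence $J=e^{-2x}$, $|d\rho|^2\leq 1+e^{2x}$ and $V(t)=t^4\int_{B_1}e^{-2tx}\,d\lambda$. By the symmetry $x\mapsto-x$, the mean value of $e^{-2x}$ on $S_t$ is at least $1$. Consequently,
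$$\int\limits_{S_t}\star\,d\rho\leq\int\limits_{S_t}(e^{-2x}+1)\,dS\leq 2\,V'(t)\leq 2\,\bigg(2+\frac4t\bigg)\,V(t),$$
which gives (\ref{eqn:i}) with $C_1=24$ and $r_0=1$. Since $V(t)\leq\pi^2t^4e^{2t}/2$, this example also shows that the exponential growth given by (\ref{eqn:doubling}) cannot be improved to superexponential growth.

\vspace{3ex}

\noindent{\bf References.}

\vspace{1ex}

\noindent [Bro78]\, R. Brody --- {\it Compact Manifolds and Hyperbolicity} --- Trans. Amer. Math. Soc. {\bf 235} (1978), 213--219.

\vspace{1ex}

\noindent [CY18]\, B.-L. Chen, X. Yang --- {\it Compact K\"ahler Manifolds Homotopic to Negatively Curved Riemannian Manifolds} --- Math. Ann. {\bf 370} (2018), DOI 10.1007/s00208-017-1521-7.

\vspace{1ex}

\noindent [dTh10]\, H. De Th\'elin --- {\it Ahlfors' Currents in Higher Dimension} --- Ann. Fac. Sci. Toulouse {\bf XIX}, no. 1 (2010), 121--133.

\vspace{1ex}

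\noindent [Gro91]\, M. Gromov --- {\it K\"ahler Hyperbolicity and $L^2$ Hodge Theory} --- J. Diff. Geom. {\bf 33} (1991), 263--292.

\vspace{1ex}

\noindent [KP23]\, H. Kasuya, D. Popovici --- {\it Partially Hyperbolic Compact Complex Manifolds} --- arXiv:2304.01697.

\vspace{1ex}

\noindent [Ma24]\, Y. Ma --- {\it Strongly Gauduchon Hyperbolicity and Two Other Types of Hyperbolicity} --- arXiv:2404.08830.

\vspace{1ex}

\noindent [Mar23]\, S. Marouani --- {\it SKT Hyperbolic and Gauduchon Hyperbolic Compact Complex Manifolds} --- arXiv:2305.08122.

\vspace{1ex}

\noindent [Mar26]\, S. Marouani --- {\it Hyperbolicity Notions on Complete Non-Compact Complex Manifolds} --- arXiv:2611.15396.

\vspace{1ex}

\noindent [MHJM26]\, S. Marouani, F. Haggui, A. Jalled, M. Mhamdi --- {\it Divisorial Hyperbolicity of Complements of Hyperplanes in General Position} --- arXiv:2612.05354.

\vspace{1ex}

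\noindent [MP22]\, S. Marouani, D. Popovici --- {\it Balanced Hyperbolic and Divisorially Hyperbolic Compact Complex Manifolds} --- arXiv:2107.08972.

\vspace{1ex}

\noindent [Yac98]\, A. Yachou --- {\it Sur les vari\'et\'es semi-k\"ahl\'eriennes} --- PhD Thesis, University of Lille, 1998.

\end{document}
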